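\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ig}{\operatorname{Ig}}

\begin{document}

\title[Division polynomials and the Igusa curves]
      {Division polynomials and the reduction types over the Igusa curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liedtke and Schr\"oer determined which Kodaira symbols are compatible with a
rational point of order $p$ in characteristic $p$, and described the universal
elliptic curve at the supersingular points of the Igusa curve.
We give short elementary proofs of their theorems.
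For $p\geq 5$ we rescale the $p$-th division polynomial and apply Hensel's Lemma.
For $p=2$ and $p=3$ we use equations whose reduction type can be read off from
the coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a henselian discrete valuation ring $R$ of characteristic $p>0$, such as
$k[[t]]$, with fraction field $K$, valuation $\nu$, uniformizer $t$ and
algebraically closed residue field $k$.
A rational point on an elliptic curve $E$ over $K$ has a \emph{specialization}
in the closed fiber of the N\'eron model, and hence a class in the component
group $\Phi$.
Liedtke and Schr\"oer \cite{LS} studied these specializations for points of order
$p$. The purpose of this note is to prove the four theorems from the introduction
of their paper by a more direct route. The principal one is the following
classification, in which $E^{(p)}$ denotes the Frobenius pullback.

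\begin{maintheorem}
\label{A}
Let $p\geq 5$. An additive Kodaira symbol is the reduction type of an elliptic
curve $E$ over $K$ having a rational point of order $p$ with nonzero
specialization if and only if it is listed below:
$$
\begin{array}{|c|c|}
\hline
p \bmod 12 & \text{\rm Kodaira symbols}\\
\hline
1  & {\rm I}_0^*\\
5  & {\rm II},\ {\rm IV},\ {\rm I}_0^*,\ {\rm IV}^*,\ {\rm II}^*\\
7  & {\rm III},\ {\rm I}_0^*,\ {\rm III}^*\\
11 & {\rm II},\ {\rm III},\ {\rm IV},\ {\rm I}_0^*,\ {\rm IV}^*,\ {\rm III}^*,\ {\rm II}^*\\
\hline
\end{array}
$$
Every such curve has potentially supersingular reduction.
Both assertions remain true if the point is required on $E^{(p)}$ instead of $E$.
\end{maintheorem}

The curves that prove existence also describe the universal elliptic curve $U$
over the function field of the \emph{Igusa curve} $\Ig(p)$:

\begin{maintheorem}
\label{B}
Let $p\geq 5$, and let $\xi\in\Ig(p)$ be a supersingular point.
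The complete local ring at $\xi$ has a uniformizer $t$ for which an equation of $U$,
and the reduction types of $U$ and $U^{(p)}$, are as follows:
$$
\begin{array}{|c|l|c|c|}
\hline
j(\xi) & \text{\rm equation} & U & U^{(p)}\\
\hline
0    & y^2=x^3+t^{(p-5)/6}x+t^{-1} & {\rm II}^*  & {\rm II}\\
1728 & y^2=x^3+t^{-1}x+t^{(p-7)/4} & {\rm III}^* & {\rm III}\\
\neq 0,1728 & y^2=x^3+at^{-2p}x+(b+t^{(p-1)/2})t^{-3p} & {\rm I}_0^* & {\rm I}_0^*\\
\hline
\end{array}
$$
The first row occurs for $p\equiv -1$ modulo $3$, the second for $p\equiv -1$
modulo $4$. In the third, $y^2=x^3+ax+b$ is any elliptic curve over $k$ with
invariant $j(\xi)$. The points of order $p$ on $U^{(p)}$ have nonzero
specialization at $\xi$.
\end{maintheorem}

This is \cite{LS}, Theorem 10.1. (In the introduction of that paper, the Kodaira
symbols of the first two rows are interchanged.)
Global equations for $U$ in terms of Eisenstein series were found earlier by
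Ulmer \cite{Ulmer}.

The proofs in \cite{LS}, which are the only ones we know of, use finite flat group
schemes and their $p$-Lie algebras, Cartier duality, a splitting criterion for
$E[p]$, quadratic twists, and a descent argument for torsion sections.
We replace all this by one polynomial.
With $n=(p-1)/2$, the $x$-coordinates of the points of order $p$ on $E^{(p)}$ are the
roots of
$$
H\cdot(X^n+G_1X^{n-1}+\ldots+G_{n-1}X)+Q,
$$
where $H$ is the Hasse invariant and $Q$ does not vanish on supersingular curves.
If the reduction is additive, a rational point of order $p$ gives a root that is
not integral on the semistable model. So $H$ is not a unit there, and this yields
the restrictions in Theorem \ref{A}.
Conversely, for the curves in Theorem \ref{B} a rescaling of the polynomial reduces
to $x^n+c$ with $c\neq 0$, and Hensel's Lemma produces the point directly over $K$.

This shape of the division polynomial is known. See Cassels \cite{Cassels} and
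Gunji \cite{Gunji} for early work, Debry \cite{Debry} for the leading coefficient,
and in particular Im and Kim \cite{IK}, Sections 2 and 3, who use it for the
torsion fields of the generic elliptic curve.
We include its proof, together with a proof of Igusa's theorem \cite{Igusa58} that $H$ has
simple zeros.
Trihan and Wuthrich \cite{TW}, Section 3.1, rescale the same polynomial in examples
with $p=5$ and good reduction.
The curves to which we apply it are those of \cite{LS}, Section 9.

The remaining two results concern small characteristics.

\begin{maintheorem}
\label{C}
Let $p=3$. Each of the symbols ${\rm II}$, ${\rm III}$, ${\rm IV}$, ${\rm I}_0^*$,
${\rm IV}^*$, ${\rm III}^*$, ${\rm II}^*$ is the reduction type of an elliptic curve
over $K$ having a rational point of order three with nonzero specialization.
For ${\rm IV}$ and ${\rm IV}^*$, both zero and nonzero classes in $\Phi$ occur.
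Every curve with additive reduction and a rational point of order three has
potentially supersingular reduction.
\end{maintheorem}

\begin{maintheorem}
\label{D}
Let $p=2$. Each additive Kodaira symbol is the reduction type of an elliptic curve
over $K$ having a rational point of order two with nonzero specialization.
For ${\rm III}$, ${\rm III}^*$ and ${\rm I}_l^*$ with $l\geq 0$, both zero and
nonzero classes in $\Phi$ occur.
\end{maintheorem}

In \cite{LS} most of the examples are found by following the wild part of the
conductor through towers of field extensions. Here we prescribe the valuations of
the coefficients, so that no ramification theory is needed.

No result of \cite{LS} enters our proofs. We rely on Deuring's criterion, the basic
properties of division polynomials and Tate's Algorithm, and for Theorem \ref{B}
on the existence of $\Ig(p)$ and its degree over the $j$-line. Each is stated where
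it is first used.

\medskip
The plan is the following.
Section \ref{hasse} locates the zeros of the Hasse invariant, and
Section \ref{division} derives the shape of the division polynomial.
Section \ref{slopes} gives the restrictions on the reduction type.
Section \ref{construction} constructs the points of order $p$ and completes the
proof of Theorem \ref{A}.
Section \ref{igusa} deduces Theorem \ref{B}.
Sections \ref{three} and \ref{two} treat characteristic three and two.

\section{Zeros of the Hasse invariant}
\label{hasse}

Until the end of Section \ref{igusa} we assume $p\geq 5$ and put $n=(p-1)/2$.
Give the indeterminates $x,A,B$ the weights $2,4,6$.
The \emph{Hasse invariant} $H\in\FF_p[A,B]$ is the coefficient of $x^{p-1}$ in
$(x^3+Ax+B)^n$. It is homogeneous of weight $p-1$.
Deuring's criterion says that an elliptic curve $y^2=x^3+ax+b$ over an algebraically
closed field of characteristic $p$ is supersingular, that is, has no point of order
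$p$, if $H(a,b)=0$, and has exactly $p-1$ such points otherwise
(\cite{AEC}, Chapter V, Theorems 3.1 and 4.1; \cite{KM}, Section 12.4).
Expanding $(x^3+1)^n$ and $(x^3+x)^n$, whose binomial coefficients are prime to $p$,
we find
\begin{equation}
\label{special}
H(0,1)=0\iff 6\mid p+1,\qquad H(1,0)=0\iff 4\mid p+1.
\end{equation}
The next statement is a form of Igusa's theorem, and like Igusa \cite{Igusa58} we
obtain it from a differential equation. See also Finotti and Li \cite{FL}.

\begin{proposition}
\label{zeros}
Let $(a,b)\neq(0,0)$ be a zero of $H$ in an algebraically closed field.
Then $y^2=x^3+ax+b$ is smooth, hence a supersingular elliptic curve.
At this zero we have $\partial H/\partial A\neq 0$ if $a=0$, and
$\partial H/\partial B\neq 0$ if $a\neq 0$.
In particular, $H$ is nonzero and squarefree.
\end{proposition}

\begin{proof}
Put $f=x^3+ax+b$. If $f$ has a multiple root, then $f=(x-c)^2(x+2c)$ with $c\neq 0$.
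From $(x-c)^{p-1}=\sum_{i=0}^{p-1}c^ix^{p-1-i}$ we see that $H(a,b)$ is the value
of $(x+2c)^n$ at $x=c$, which is nonzero. So $f$ has three distinct roots.

By Euler's relation, $4a\,\partial H/\partial A+6b\,\partial H/\partial B=0$ at
$(a,b)$. It therefore suffices to show that the two derivatives do not both vanish.
Write $g=f^{n-1}=\sum g_ix^i$. The derivatives are $ng_{p-2}$ and $ng_{p-1}$;
suppose both are zero. Since $(f^n)'=n(3x^2+a)g$ has no term $x^{p-1}$, also
$g_{p-3}=0$. Hence $g\equiv h$ modulo $x^p$ for a polynomial $h$ of degree at most
$p-4$, and $h\neq0$ because the roots of $g$ have multiplicity $n-1<p$.
The identity $fg'=(n-1)f'g$ gives
$$
fh'=(n-1)f'h,
$$
at first modulo $x^p$, and then exactly, as both sides have degree less than $p$.
Comparing the residues of $h'/h$ and $f'/f$, we see that $h$ vanishes at each root
of $f$ to an order congruent to $n-1$ modulo $p$.
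Thus $\deg h\geq 3(n-1)\geq p-3$, a contradiction.
\end{proof}

\section{The division polynomial}
\label{division}

We now compute the points of order $p$ on the Frobenius pullback.
Recall that there are polynomials $\varphi,\psi\in\FF_p[A,B,x]$ with the following
properties: on every elliptic curve $y^2=x^3+ax+b$ in characteristic $p$ they
specialize to coprime polynomials in $x$, and $x\circ[p]=\varphi/\psi^2$
(\cite{AEC}, Exercise 3.7; \cite{Washington}, Section 3.2).
So the roots of the \emph{division polynomial} $\psi$ are the $x$-coordinates of the
points of order $p$. Its defining recursion shows that $\psi$ is homogeneous of
weight $p^2-1$.

\begin{proposition}
\label{theta}
Give $X$ the weight $2p$. There is a homogeneous polynomial
$$
\Theta(A,B;X)=H\cdot(X^n+G_1X^{n-1}+\ldots+G_{n-1}X)+Q
$$
with $G_i,Q\in\FF_p[A,B]$ such that, for every elliptic curve $y^2=x^3+ax+b$ over an
algebraically closed field of characteristic $p$, the roots of $\Theta(a,b;X)$ are the
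$x$-coordinates of the points of order $p$ on $y^2=x^3+a^px+b^p$.
The only common zero of $H$ and $Q$ is $(0,0)$.
\end{proposition}

\begin{proof}
Consider the generic curve, over $\FF_p(A,B)$. Since $[p]$ is inseparable, the
derivative of $\varphi/\psi^2$ with respect to $x$ vanishes, so
$\varphi'\psi=2\varphi\psi'$. By coprimality $\psi$ divides $\psi'$, whence $\psi'=0$.
Thus $\psi=\theta(x^p)$ for some $\theta=\sum\theta_iX^i$, where
$\theta_i\in\FF_p[A,B]$ has weight $p^2-1-2pi$. This weight is negative for $i>n$ and
equals $p-1$ for $i=n$. The Frobenius map $(x,y)\mapsto(x^p,y^p)$ is an isomorphism on
groups of geometric points, so $\theta$ has the required roots.

At a zero $(a,b)\neq(0,0)$ of $H$ we have a supersingular curve, by
Proposition \ref{zeros}. There $\theta$ has no roots, so it is a nonzero constant.
Hence $\theta_0$ does not vanish at these zeros, whereas $\theta_1,\ldots,\theta_n$ do.
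Since $H$ is squarefree, it divides $\theta_1,\ldots,\theta_n$.
Comparing weights, we get $\theta_n=cH$ with $c\in\FF_p$. Here $c\neq 0$, because
$\theta$ has $n$ distinct roots for an ordinary curve. Put $\Theta=\theta/c$.
\end{proof}

\section{Slopes and reduction types}
\label{slopes}

In this section we prove the restrictions in Theorem \ref{A}.
We need two standard facts, valid in all characteristics
(\cite{ATAEC}, Chapter IV, \S 9). First, the smooth locus of a minimal Weierstrass model
is the identity component of the N\'eron model. So a rational point has nonzero
specialization exactly when its coordinates in a minimal equation are integral, and
nonzero class in $\Phi$ exactly when it reduces to the singular point.
Second, $\Phi$ has order at most four if the reduction is additive.

Extend $\nu$ to an algebraic closure $\overline K$, and define the \emph{slope} of an
equation $y^2=x^3+a_4x+a_6$ as
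$$
\mu=\min\{\nu(a_4)/4,\ \nu(a_6)/6\}.
$$
\emph{Rescaling by $u$} means replacing $(x,y,a_4,a_6)$ by $(u^2x,u^3y,u^4a_4,u^6a_6)$.
It adds $\nu(u)$ to the slope, and every isomorphism between elliptic curves in this
form is a rescaling. Thus an equation over $K$ is minimal if and only if $0\leq\mu<1$.
For a minimal equation, the reduction is semistable if $\mu=0$. Otherwise it is
additive, of the following type (loc.\ cit.):
$$
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
\mu & 1/6 & 1/4 & 1/3 & 1/2 & 2/3 & 3/4 & 5/6\\
\hline
\text{type} & {\rm II} & {\rm III} & {\rm IV} & {\rm I}_l^* & {\rm IV}^* & {\rm III}^* & {\rm II}^*\\
\hline
\end{array}
$$
Here $l=0$ if and only if the reduction is potentially good.
So Theorem \ref{A} lists exactly the additive, potentially good types with
$(p+1)\mu\in\ZZ$.

\begin{proposition}
\label{necessary}
Let $E: y^2=x^3+a_4x+a_6$ be an elliptic curve over $K$ with additive reduction and
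slope $\mu$. If $E^{(p)}$ has a rational point $P$ of order $p$, then $E$ has
potentially supersingular reduction and $(p+1)\mu\in\ZZ$.
\end{proposition}

\begin{proof}
We have $12\mu\in\ZZ$ and $\mu\notin\ZZ$, so $p\mu\notin\ZZ$. Hence a minimal equation
for $E^{(p)}$ has slope $\mu'>0$ and reduces to $y^2=x^3$. Its component group has
order less than $p$, so $P$ does not reduce to the cusp. Therefore
$\nu(x(P))\leq 0<2\mu'$. The inequality $\nu(x(P))<2\mu'$ is preserved by rescaling.

Now rescale $E$ over $\overline K$ to an equation $y^2=x^3+\alpha x+\beta$ of slope
zero, and let $(a,b)\neq(0,0)$ be the residue class of $(\alpha,\beta)$.
On $y^2=x^3+\alpha^px+\beta^p$ our inequality reads $\nu(x(P))<0$.
So the polynomial $\Theta(\alpha,\beta;X)$ has integral coefficients and a
nonintegral root. Consequently $H(\alpha,\beta)$ is not a unit, that is, $H(a,b)=0$.
By Proposition \ref{zeros}, the reduction is potentially supersingular.

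If $4\mu\notin\ZZ$, then $6\mu\in\ZZ$ and $\nu(\alpha)=\nu(a_4)-4\mu\neq 0$. So $a=0$,
and $6\mid p+1$ by (\ref{special}). In the same way, $6\mu\notin\ZZ$ gives $4\mu\in\ZZ$,
$b=0$ and $4\mid p+1$. In the remaining case $2\mu\in\ZZ$.
Each time $(p+1)\mu$ is an integer.
\end{proof}

\section{Construction of points of order $p$}
\label{construction}

We turn to existence. Let $k_0\subset R$ be an algebraically closed subfield; by
Hensel's Lemma one may take $\overline{\FF}_p$. Let $(a,b)\neq(0,0)$ be a zero of $H$
over $k_0$, normalized to $(0,1)$ if $a=0$ and to $(1,0)$ if $b=0$.
Put $m=6,4,2$ in the cases $a=0$, $b=0$, $ab\neq 0$, respectively.
Then $m\mid p+1$ by (\ref{special}).
Choose an integer $0<r<m$ and an element $s\in\overline K$ with $s^m=t^r$, and set
$$
\tau=s^{p-1},\qquad
(\alpha,\beta)=
\begin{cases}
(\tau,1) & \text{if $a=0$},\\
(a,b+\tau) & \text{if $a\neq 0$}.
\end{cases}
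$$
Since $(\alpha,\beta)$ reduces to $(a,b)$, the equation
\begin{equation}
\label{curve}
E:\quad y^2=x^3+s^{-4}\alpha x+s^{-6}\beta
\end{equation}
defines an elliptic curve with potentially good reduction and slope $-r/m$.
In the three cases its coefficients are
$$
(s^{p-5},\,s^{-6}),\qquad (s^{-4},\,s^{p-7}),\qquad (as^{-4},\,(b+s^{p-1})s^{-6}).
$$
All exponents are divisible by the respective $m$, so $E$ is defined over $K$.
Rescaling its Frobenius pullback by $s^{p+1}\in K$ gives
\begin{equation}
\label{pullback}
E^{(p)}:\quad y^2=x^3+s^4\alpha^px+s^6\beta^p.
\end{equation}
This equation has slope $r/m$, so it is minimal and reduces to $y^2=x^3$.

\begin{proposition}
\label{point}
The curve {\rm(\ref{pullback})} has a rational point of order $p$ whose coordinates
are units in $R$. In particular, its specialization is nonzero.
\end{proposition}

\begin{proof}
By Proposition \ref{theta}, the $x$-coordinates of the points of order $p$ are the
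roots of $\Theta(s^{-4}\alpha,s^{-6}\beta;s^{-2p-2}x)\in K[x]$.
By homogeneity, this polynomial is a nonzero scalar multiple of
$$
\Theta(\alpha,\beta;s^{-2}x)
=\frac{H}{\tau}\bigl(x^n+s^2G_1x^{n-1}+\ldots+s^{2n-2}G_{n-1}x\bigr)+Q,
$$
where $H,G_i,Q$ are evaluated at $(\alpha,\beta)$ and we used $s^{2n}=\tau$.
Now $H/\tau$ is a unit by Proposition \ref{zeros}, and $Q$ is a unit by
Proposition \ref{theta}. So the associated monic polynomial lies in $R[x]$ and reduces
to $x^n+c$ with $c\in k^\times$. As $n$ is prime to $p$, Hensel's Lemma provides a
root $x_0\in R^\times$. The right-hand side of (\ref{pullback}) is a unit at $x_0$,
and hence a square in $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Frobenius maps a rational point of order $p$ on $E$ to one on $E^{(p)}$.
So in both versions of the theorem, Proposition \ref{necessary} shows that the
reduction is potentially supersingular and that its type is in the list.

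Conversely, let $\mu$ be the slope of a listed type.
If its denominator is $3$ or $6$, then $6\mid p+1$, and we take $(a,b)=(0,1)$.
If the denominator is $4$, then $4\mid p+1$, and we take $(a,b)=(1,0)$.
If $\mu=1/2$, we take any normalized zero $(a,b)\neq(0,0)$ of the nonconstant
polynomial $H$. In each case $r=m\mu$ is an integer. With this choice,
(\ref{pullback}) has the given type, and Proposition \ref{point} supplies the point.
With $r=m(1-\mu)$ instead, (\ref{curve}) has the given type and the point lies on its
Frobenius pullback.
\end{proof}

\begin{example}
For $p=5$ one has $\Theta=2AX^2+4A^2BX+4B^4-2A^3B^2+A^6$.
With $r=1$, equation (\ref{pullback}) is $y^2=x^3+t^4x+t$, of type ${\rm II}$, and the
points of order five are given by $x^2+2tx+2-t^2+3t^4=0$.
\end{example}

\section{The universal curve at supersingular points}
\label{igusa}

Consider pairs $(E,P)$, where $E$ is an ordinary elliptic curve over a $k$-scheme and
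$P$ generates the kernel of the Verschiebung $E^{(p)}\to E$.
Over a field, $P$ is simply a rational point of order $p$ on $E^{(p)}$.
These pairs have a fine moduli space, which is a smooth curve. Its smooth
compactification is $\Ig(p)$, and the map $j:\Ig(p)\to\PP^1$ has degree $n$
(\cite{KM}, Section 12.6).
Let $F$ be the function field of $\Ig(p)$, and $U$ the universal curve over $F$.
To identify $U$ with (\ref{curve}), we use the point of order $p$ to exhibit a
uniformizer in $F$.

\begin{proof}[Proof of Theorem \ref{B}]
Apply Section \ref{construction} with $R=k[[t]]$, $k_0=k$, $r=1$ and a pair $(a,b)$
with invariant $j(\xi)$. We obtain a curve $E$ and a point $P$ on (\ref{pullback})
with unit coordinates. The formula $j(E)=1728\cdot 4\alpha^3/(4\alpha^3+27\beta^2)$
shows in each of the three cases that $j(E)-j(\xi)$ is a unit times $\tau^{m/2}=t^n$.
In particular $j(E)\notin k$. So the classifying morphism of $(E,P)$ is an inclusion
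$F\subset K$ with $U\otimes_FK\simeq E$.

Choose an equation $y^2=x^3+a_4x+a_6$ for $U^{(p)}$ over $F$, and let $x_0\in F$ be the
$x$-coordinate of the universal point. The elements $a_4/x_0^2$ and $a_6/x_0^3$ of $F$
are invariant under rescaling, so we may compute them from (\ref{pullback}) and $P$.
Their valuations are thus $\nu(s^4\alpha^p)$ and $\nu(s^6\beta^p)$.
For $m=6$ the second equals $1$, for $m=4$ the first equals $1$, and for $m=2$ they
are $2$ and $3$. Hence $F$ contains an element of valuation one, and $K$ is the
completion of $F$ at some point $\xi'\in\Ig(p)$.
The function $j-j(\xi)$ has degree $n$ and vanishes to order $n$ at $\xi'$, so it has
no other zero. Therefore $\xi'=\xi$.

It remains to put $s^m=t$ in (\ref{curve}). This gives the first two equations of the
theorem, and the third after rescaling by $t^{-n}$. The congruences on $p$ are
(\ref{special}). Minimal equations for $E$ and $E^{(p)}$ have slopes $1-1/m$ and $1/m$,
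which gives the reduction types. Finally, the specialization of $P$ has order $p$, so
all nonzero multiples of $P$ have nonzero specialization.
\end{proof}

\begin{remark}
As in \cite{LS}, Section 4, we have assumed that $R$ is henselian.
Proposition \ref{necessary} does not use this, but the existence statement needs it.
Indeed, $\Ig(p)$ has positive genus for $p\geq 13$ by \cite{Igusa68}. For such $p$, an
elliptic curve over $k(t)$ with a rational point of order $p$ is therefore constant.
\end{remark}

\section{Reduction types in characteristic three}
\label{three}

In small characteristics we use elliptic curves
\begin{equation}
\label{long}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\end{equation}
for which Tate's Algorithm needs no change of coordinates.
Put $b_6=a_3^2+4a_6$. In any characteristic, the algorithm
(\cite{Tate}; \cite{ATAEC}, Chapter IV, 9.4) states the following.
If $\nu(a_1)\geq 1$ and the conditions in one row below hold, then (\ref{long}) is
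minimal, its reduction is singular at $(0,0)$, and the type is as indicated.
$$
\begin{array}{|l|c|c|c|c|c|}
\hline
\text{type} & \nu(a_2) & \nu(a_3) & \nu(a_4) & \nu(a_6) & \text{further condition}\\
\hline
{\rm II}    & \geq 1 & \geq 1 & \geq 1 & 1 & \\
{\rm III}   & \geq 1 & \geq 1 & 1 & \geq 2 & \\
{\rm IV}    & \geq 1 & \geq 1 & \geq 2 & \geq 2 & \nu(b_6)=2\\
{\rm I}_0^* & \geq 1 & \geq 2 & \geq 2 & \geq 3 & (*)\\
{\rm I}_{2i-3}^*,\ i\geq 2 & 1 & \geq i & \geq i+1 & \geq 2i & \nu(b_6)=2i\\
{\rm I}_{2i-4}^*,\ i\geq 3 & 1 & \geq i & i & \geq 2i & \\
{\rm IV}^*  & \geq 2 & \geq 2 & \geq 3 & \geq 4 & \nu(b_6)=4\\
{\rm III}^* & \geq 2 & \geq 3 & 3 & \geq 5 & \\
{\rm II}^*  & \geq 2 & \geq 3 & \geq 4 & 5 & \\
\hline
\end{array}
$$
Here $(*)$ means that $T^3+a_2t^{-1}T^2+a_4t^{-2}T+a_6t^{-3}$ is separable modulo $t$.

\begin{proof}[Proof of Theorem \ref{C}]
Points of order three are flexes. If we move such a point on a curve $y^2=f(x)$ to
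$x=0$ and call its tangent $y=ux+w$, the equation becomes
\begin{equation}
\label{flex}
y^2=x^3+(ux+w)^2,\qquad\text{with}\quad \Delta=u^3w^3,\quad c_4=u^4,\quad j=u^9/w^3.
\end{equation}
Conversely, for $uw\neq 0$ this is an elliptic curve on which $P=(0,w)$ has order three.

For the last assertion of the theorem, rescale so that $u=1$.
If $\nu(j)\leq 0$, then $w\in R$ and $c_4=1$, so the reduction is semistable.
Additive reduction therefore forces $\nu(j)>0$, and the value $j=0$ is supersingular in
characteristic three.

For the examples, take $u=t^r$ and $w=u+v$ with $v=1+t^e$ and $r,e\geq 1$.
Replacing $x$ by $x-1$ turns (\ref{flex}) into
$$
y^2=x^3+u^2x^2+2uvx+(v^2-1),
$$
where $a_2,a_4,a_6$ have valuations $2r,r,e$. The table above gives:
$$
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
(r,e) & (1,1) & (1,2) & (2,2) & (2,3) & (3,4) & (3,5) & (4,5)\\
\hline
\text{type} & {\rm II} & {\rm III} & {\rm IV} & {\rm I}_0^* & {\rm IV}^* & {\rm III}^* & {\rm II}^*\\
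\hline
\end{array}
$$
For $(2,3)$, the cubic in $(*)$ reduces to $T^3+2T+2$, which is separable.
The point $P$ is now $(1,w)$, so it has nonzero specialization and zero class in $\Phi$.

Finally, (\ref{flex}) has type ${\rm IV}$ for $(u,w)=(t,t)$ and type ${\rm IV}^*$ for
$(u,w)=(t,t^2)$. In both cases $P=(0,w)$ reduces to the singular point, so its class in
$\Phi$ is nonzero.
\end{proof}

\section{Reduction types in characteristic two}
\label{two}

Now let $p=2$. The table in Section \ref{three} asks nothing of $a_1$ beyond
$\nu(a_1)\geq 1$, and we use this freedom to create the torsion point.
Suppose $a_1\neq 0$, and let $P=(x_0,y_0)$ be a solution of (\ref{long}) with
\begin{equation}
\label{order two}
a_1x_0+a_3=0,\qquad a_1y_0+x_0^2+a_4\neq 0.
\end{equation}
These two expressions are the partial derivatives of the equation at $P$.
As $P$ is the only geometric point of the affine curve with $a_1x+a_3=0$, the curve is
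smooth. Moreover $-P=(x_0,y_0+a_1x_0+a_3)=P$, so $P$ has order two.

\begin{proof}[Proof of Theorem \ref{D}]
Choose the following coefficients, where $i\geq 2$:
$$
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
 & {\rm II} & {\rm III} & {\rm IV} & {\rm I}_{2i-4}^* & {\rm I}_{2i-3}^* & {\rm IV}^* & {\rm III}^* & {\rm II}^*\\
\hline
a_2 & 0 & 0 & 0 & t   & t   & 0   & 0   & 0\\
a_3 & t & t & t & t^i & t^i & t^2 & t^3 & t^3\\
a_4 & 0 & t & 0 & t^i & 0   & 0   & t^3 & 0\\
a_6 & t & 0 & 0 & 0   & 0   & 0   & 0   & t^5\\
\hline
\end{array}
$$
The equation $x^3+a_2x^2+a_4x+a_6=x^2$ has the simple root $1$ modulo $t$, and hence a
solution $c\in R^\times$. Put $a_1=a_3/c$. Then $P=(c,c)$ lies on (\ref{long}) and
satisfies (\ref{order two}), so it has order two. By the table in Section \ref{three},
the equation is minimal and of the stated type; for ${\rm I}_0^*$ the cubic in $(*)$
reduces to $T(T^2+T+1)$. Since $c$ is a unit, $P$ has nonzero specialization and zero
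class in $\Phi$.

For nonzero classes we use the following curves, again with $i\geq 2$. Up to the choice
of $a_1$ in the third row, they appear in \cite{LS}, Section 14.
$$
\begin{array}{|l|c|c|}
\hline
\text{equation} & P & \text{type}\\
\hline
y^2+txy=x^3+tx & (0,0) & {\rm III}\\
y^2+txy=x^3+t^3x & (0,0) & {\rm III}^*\\
y^2+txy=x^3+tx^2+t^ix & (0,0) & {\rm I}_{2i-4}^*\\
y^2+t^{i-1}xy+t^iy=x^3+tx^2 & (t,0) & {\rm I}_{2i-3}^*\\
\hline
\end{array}
$$
The types are read off as before. In each row $P$ satisfies (\ref{order two}) and
reduces to the singular point, so it has order two and nonzero class in $\Phi$.
\end{proof}

\end{document}
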